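\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\bR}{\mathbf R}
\newcommand{\GV}{\mathrm{GV}}
\newcommand{\lv}{\mathrm{lv}}
\newcommand{\cf}{\mathrm{c}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[Rigidity of GW invariants of quintic 3-folds]{Rigidity of Higher Genus Gromov--Witten Invariants of Quintic 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

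\begin{abstract}
The genus $g$ Gromov--Witten potential of a quintic 3-fold satisfies finite generation, the holomorphic anomaly equations, orbifold regularity and the conifold gap condition. These properties leave $\lfloor(2g-2)/5\rfloor$ constants free in each genus. We prove that one condition at infinite genus fixes all of them: two solutions whose invariants differ by less than $\epsilon^g(2g)!$ in large genus, for every $\epsilon>0$, are equal. In particular, the Gopakumar--Vafa invariants of the quintic are determined exactly by approximations with factorially large errors. The scale $(2g)!$ is optimal.

We also study how slowly the BPS indices of a solution can grow. If the top genus in degree $d$ is $o(d^2)$, they grow faster than any exponential, and we find the least possible order. With a quadratic bound on the genus, we construct solutions which agree with the quintic up to any given genus and degree and have only exponential growth.
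\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X_5$ be a quintic 3-fold, and let $F_g=\sum_d N_{g,d}Q^d$ be its genus $g$ Gromov--Witten potential. The series $F_0$ was computed by Givental \cite{Gi} and Lian--Liu--Yau \cite{LLY}, and $F_1$ by Zinger \cite{Zi}. For $g\ge2$, the work of Bershadsky--Cecotti--Ooguri--Vafa (BCOV) \cite{BCOV}, Yamaguchi--Yau \cite{YY} and Huang--Klemm--Quackenbush \cite{HKQ} predicted four structural properties. Guo--Janda--Ruan \cite{GJR} proved three of them: finite generation, orbifold regularity and the holomorphic anomaly equations. Chang--Guo--Li gave an independent treatment \cite{CGL1,CGL2}. The fourth property, the conifold gap, was recently proved by Chang--Guo--You--Zhang \cite{CGYZ}.

The four properties do not determine $F_g$. Once the lower genera and the degree zero invariant are known, the numbers $N_{g,d}$ with $0<5d\le 2g-2$ can still be chosen freely. This is the remaining \emph{holomorphic ambiguity}. The Castelnuovo bound of Liu--Ruan \cite{LR} removes it for $g\le53$. Wall-crossing, together with the expected modularity of rank zero Donaldson--Thomas invariants, gives further conditions \cite{AFKPS,CYC} and has been carried to genus $83$ \cite{He}. These conditions supply exact values one genus at a time, and they have reached only finitely many genera. In this article we show that a condition of a different kind, which is only asymptotic, removes the ambiguity in all genera at once.

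We call a collection of numbers $N_{g,d}$ a \emph{BCOV solution} if it has the four properties above and agrees with the invariants of $X_5$ when $g\le1$ or $d=0$. Definition~\ref{def:sol} gives the precise formulation. The invariants of $X_5$ form one such solution.

\subsection{Rigidity}

\begin{theorem}[Rigidity]\label{thm:rigid}
Let $N_{g,d}$ and $\widetilde N_{g,d}$ be BCOV solutions. Suppose that for every $M>0$
\begin{equation}\label{eq:close}
\lim_{g\to\infty}\ \max_{d\le Mg}\left(\frac{|\widetilde N_{g,d}-N_{g,d}|}{(2g)!}\right)^{1/g}=0 .
\end{equation}
Then $\widetilde N_{g,d}=N_{g,d}$ for all $g$ and $d$.
\end{theorem}

No growth condition is imposed on either solution, so the theorem applies to $X_5$ itself. The hypothesis says nothing about any fixed genus. It cannot be weakened to a bound $C^g(2g)!$ with $C$ depending on $M$, since Proposition~\ref{prop:param} produces infinitely many solutions which obey such a bound.

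Every solution has Gopakumar--Vafa numbers, defined by
\begin{equation}\label{eq:GV}
\sum_{g\ge0}N_{g,d}\lambda^{2g-2}=\sum_{k\mid d}\sum_{g\ge0}\frac{\GV_{g,d/k}}{k}\Big(2\sin\frac{k\lambda}2\Big)^{2g-2}\qquad(d\ge1).
\end{equation}
By \cite{LR}, those of $X_5$ satisfy the \emph{Castelnuovo bound}: $\GV_{g,d}=0$ for $g>1+(d^2+5d)/10$.

\begin{corollary}\label{cor:GV}
Let $\widetilde\GV_{g,d}$ be the Gopakumar--Vafa numbers of a BCOV solution satisfying the Castelnuovo bound. Suppose that for some $C$ and some $0\le\theta<1$
\[
|\widetilde\GV_{g,d}-\GV_{g,d}(X_5)|\le C^{g+d}(g!)^\theta\qquad\text{for all }g,d.
\]
Then the solution is the Gromov--Witten theory of $X_5$.
\end{corollary}

\subsection{Growth of BPS indices}

Let $\varphi_d(\lambda)$ be the part of the right side of \eqref{eq:GV} with $g\ge1$. For $X_5$ it is an even trigonometric polynomial of degree at most $(d^2+5d)/10$. Write $\|\varphi\|$ for the maximum of $|\varphi|$ on the real line. The norms $\|\varphi_d\|$ control the five-dimensional BPS indices
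\[
\Omega(d,m)=\sum_g\binom{2g+2}{g+1+m}\GV_{g,d}.
\]
Black hole entropy predicts that $\Omega(d,0)$ grows like $\exp(c\,d^{3/2})$ for $X_5$ \cite{KKV,AKP}. The next two theorems show how much growth is forced by the four properties.

\begin{theorem}\label{thm:lower}
Let $\rho_d$ be either the series $\varphi_d$ of a BCOV solution, or the differences $\widetilde\varphi_d-\varphi_d$ for two distinct solutions. Suppose that each $\rho_d$ is a trigonometric polynomial of degree at most $m_d$, where $1\le m_d=o(d^2)$. Then
\[
\limsup_{d\to\infty}\frac{\log\|\rho_d\|}{d\log(d^2/m_d)}>0 .
\]
\end{theorem}

\begin{theorem}\label{thm:exist}
Fix $d_0\ge1$. For $d>d_0$, let $10d\le m_d\le d^2$, and let $\tau_d$ be even trigonometric polynomials of degree at most $d^2$ with $\log\|\tau_d\|\le O(d)$. Then there is a BCOV solution such that:
\begin{enumerate}
\item it agrees with $X_5$ whenever $d\le d_0$ or $2g-2\le5d_0$;
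\item for $d>d_0$, the difference $\varphi_d-\tau_d$ is a trigonometric polynomial of degree at most $m_d$, and
\[
\log\|\varphi_d-\tau_d\|\le 5d\log(d^2/m_d)+O(d).
\]
\end{enumerate}
\end{theorem}

Taking $\tau_d=0$, and then changing a single $\tau_d$ to $(\sin\frac\lambda2)^{10d}$, we see that the order in Theorem~\ref{thm:lower} is attained in both cases. The choice $m_d=d^2/10$ gives the following.

\begin{corollary}\label{cor:conv}
There are BCOV solutions which satisfy the Castelnuovo bound, agree with $X_5$ up to any prescribed genus and degree, and have $|\Omega(d,m)|\le C^d$. For them, $\sum_d\varphi_d(\lambda)Q^d$ converges to a smooth function for all real $\lambda$ and small $Q$.
\end{corollary}

\begin{remark}
The central problem of the subject is to compute every $F_g$ of $X_5$, and these results fall short of that. Theorem~\ref{thm:rigid} is a uniqueness theorem. It reduces the exact problem to an asymptotic one, but it does not supply the asymptotics or an algorithm. We also do not claim that the solutions in Theorem~\ref{thm:exist} have integral Gopakumar--Vafa numbers.
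\end{remark}

\begin{remark}
The generators and differential equations of Section~\ref{sec:eq} come from \cite{YY,GJR}. The linear form of the anomaly equations goes back to \cite{BCOV,Wi} and is used for computation in \cite{CYC}. Section~\ref{sec:rigid} is guided by the conjectural instanton calculus of \cite{CESV,GKKM}, in which a conifold instanton acts by shifting the flat coordinates. We prove the one leading term that we need and assume no resurgence properties. Inductive factorial bounds like Proposition~\ref{prop:param}(2) are known for topological recursion \cite{BEG}.
\end{remark}

\subsection{Plan of the paper}

In Section~\ref{sec:eq} we set up the equations and describe all their solutions. In Section~\ref{sec:red} we use monodromy to show that two distinct solutions which are close to each other must both grow at most factorially. Section~\ref{sec:con} gives the large genus asymptotics of such solutions near the conifold point. Theorem~\ref{thm:rigid} is proved in Section~\ref{sec:rigid}, and the results on BPS indices in Section~\ref{sec:BPS}.

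We use the even integer $n=2g-2$ as an index throughout. The letter $C$ denotes a positive constant, independent of $g$ and $d$, which may change from line to line.

\section{The BCOV equations and their solutions}\label{sec:eq}

\subsection{Frames}

With $h_d=1+\frac12+\dots+\frac1d$, put
\[
I_0=\sum_{d\ge0}\frac{(5d)!}{(d!)^5}q^d,\qquad
I_1=\sum_{d\ge0}\frac{(5d)!}{(d!)^5}\,5(h_{5d}-h_d)\,q^d,\qquad Q=qe^{I_1/I_0}.
\]
Let $x=5^5q$, $L=(1-x)^{-1/5}$ and $du=L\,dq/q$. A prime denotes $d/du$, so $L'=(L^5-1)/5$. The periods of the mirror family, divided by $L$, are the solutions of the self-adjoint equation
\begin{equation}\label{eq:PF}
\begin{gathered}
y''''+(Ay')'+By=0,\\
A=\tfrac35(L^8-L^3),\qquad B=\tfrac1{625}(396L^{16}-714L^{11}+341L^6-23L)
\end{gathered}
\end{equation}
(see \cite[Section 5.3]{GJR}). The solution space carries the constant symplectic form
\[
y_1y_2'''-y_1'y_2''+y_1''y_2'-y_1'''y_2+A(y_1y_2'-y_1'y_2).
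\]
The monodromy group of the periods is generated by the loops around $x=0$ and $x=1$. It is Zariski dense in $\mathrm{Sp}_4$ by Beukers--Heckman \cite{BH}. Hence so is every subgroup of finite index, such as the monodromy group of \eqref{eq:PF} on the $L$-line. In particular, \eqref{eq:PF} has no nonzero algebraic solution.

Let $\Lambda$ be a Lagrangian plane of solutions, with Wronskian $W$. Where $W\neq0$, the plane is the solution space of an equation $y''=V_1y'+V_2y$ with $V_1=W'/W$. Set $V_3=V_2'+V_1V_2$. Substituting in the symplectic form and in \eqref{eq:PF} gives
\begin{equation}\label{eq:ric}
V_1'=-V_1^2-2V_2-A,\qquad V_2'=V_3-V_1V_2,\qquad V_3'=V_2^2-B,
\end{equation}
and
\begin{equation}\label{eq:third}
y''=V_1y'+V_2y,\qquad y'''=V_3y-(V_2+A)y'\qquad(y\in\Lambda).
\end{equation}
Conversely, every solution $V=(V_1,V_2,V_3)$ of \eqref{eq:ric} comes from a Lagrangian plane. We call $V$ a \emph{frame}. At a fixed point $u$, the values $V(u)$ are coordinates on an open cell $\CC^3$ of the Lagrangian Grassmannian. Two frames will be used.

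The \emph{large volume frame} $V^\lv$ comes from the plane spanned by $y_0=I_0/L$ and $y_1=y_0\log Q$. It is holomorphic at $x=0$. The numbers $5(h_{5d}-h_d)$ increase to $5\log5$, and $I_0$ converges at $x=1$. So on $0\le x<1$ we have $I_0\ge1$ and $d\log Q/d\log q\ge1$, and $Q$ increases to a limit $Q_c<1$. In particular $V^\lv$ is regular on this segment.

The \emph{conifold frame} $V^\cf$ of \cite{HKQ,CGYZ} comes from the plane spanned by $y_*=\varpi/L$ and $y_c=\varpi_c/L$. Here $\varpi$ and $\varpi_c$ are periods holomorphic at $x=1$, with $\varpi(1)\ne0$, and $\varpi_c$ is the vanishing period, which has a simple zero. From the definitions, $L^{-4k}V_k^\cf$ is holomorphic at $x=1$.

The monodromy at $x=1$ is a transvection along $y_c$. If $y_c$ lay in $\langle y_0,y_1\rangle$, both generators of the monodromy group would preserve this plane. Therefore
\begin{equation}\label{eq:indep}
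y_0,\ y_1,\ y_c\ \text{ are linearly independent.}
\end{equation}

\subsection{Solutions}

Give $\bR=\CC[L,V_1,V_2,V_3]$ the weights $\deg L=1$ and $\deg V_k=4k$. Let $\bR_m$ be the span of the monomials whose weight is at most $4m$ and congruent to $4m$ modulo $5$. The formula for $L'$ and \eqref{eq:ric} define a derivation $\partial\colon\bR_m\to\bR_{m+1}$. We write $\partial_k=\partial/\partial V_k$. For $P\in\bR$, the functions $P^\lv$ and $P^\cf$ are obtained by substituting the two frames.

The genus one data are $a=-\frac12V_1-\frac{25}{12}L^4$ and $c=\frac{\chi(X_5)}{24}-1=-\frac{28}3$. On $\bR[[\lambda]]$, put $D=\partial+a$, $\vartheta=\lambda\partial_\lambda+c$, and
\[
E_1=-\tfrac12(D^2-V_1D+V_2\vartheta),\qquad E_2=(\vartheta+1)D,\qquad E_3=\tfrac12\vartheta(\vartheta+1).
\]

\begin{definition}\label{def:sol}
A \emph{BCOV solution} is a sequence $P_2,P_4,\dots$ with the following properties.
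\begin{enumerate}
\item (Finite generation and orbifold regularity) $P_n\in\bR_{3n/2}$.
\item (Holomorphic anomaly equations) The series $\Psi=\exp(\sum_nP_n\lambda^n)$ satisfies
\begin{equation}\label{eq:HAE}
\partial_k\Psi=\lambda^2E_k\Psi,\qquad k=1,2,3.
\end{equation}
\item (Conifold gap) With $\kappa_n=B_{n+2}/n(n+2)$, the function $y_*^n(P_n^\cf-\kappa_ny_c^{-n})$ is holomorphic at $x=1$.
\item The series $F_g=5^{1-g}y_0^nP_n^\lv=\sum_dN_{g,d}Q^d$ has the same constant term as that of $X_5$.
\end{enumerate}
For $g\le1$ we let $N_{g,d}$ be the invariants of $X_5$.
\end{definition}

The scale of $\varpi_c$ is fixed once, so that the theorem of \cite{CGYZ} is property (3) for $X_5$. Properties (1) and (2) for $X_5$ are the graded finite generation theorem and the anomaly equations of \cite[Sections 1.1 and 1.2]{GJR}, where $P_n$ is called $\bar F_g$.

To pass from their form to ours, put $U=y_0'/y_0$, so that $U'=V_2-U^2+UV_1$. Their equations say that $\bar F_g$ does not involve $U$, and that
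\[
-(\partial_1-U\partial_2-U^2\partial_3)\bar F_g=\tfrac12\bar F_{g-1,2}+\tfrac12\sum_h\bar F_{h,1}\bar F_{g-h,1}.
\]
Here $\bar F_{1,1}=a+cU$, $\bar F_{h,1}=(\partial+(2h-2)U)\bar F_h$ for $h\ge2$, and $\bar F_{h,2}=(\partial-V_1+2hU)\bar F_{h,1}$. Separating the powers of $U$ gives \eqref{eq:HAE}.\footnote{Some coefficients differ by a shift of the genus from the expansion displayed in \cite[Section 6.4]{GJR}. As a check, \eqref{eq:HAE} gives $\partial_3P_2=350/9$, in agreement with the genus two formula there.}

For $n\ge4$, equation \eqref{eq:HAE} reads
\begin{equation}\label{eq:rec}
\partial_kP_n=\cL_kP_{n-2}+\sum_{i+j=n-2,\ i,j\ge2}\cB_k(P_i,P_j).
\end{equation}
The linear operators are
\begin{gather*}
\cL_1=-\tfrac12\big(\partial^2+(2a-V_1)\partial+(n-2)V_2\big),\qquad
\cL_2=(n-1+c)\partial+(n-2)a,\\
\cL_3=\tfrac12(n-2)(n-1+2c).
\end{gather*}
For $F$ and $G$ of indices $i$ and $j$, the symmetric bilinear terms are
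\[
\cB_1=-\tfrac12\partial F\,\partial G,\qquad
\cB_2=\tfrac12(iF\,\partial G+jG\,\partial F),\qquad
\cB_3=\tfrac12\,ij\,FG.
\]

\subsection{Elementary estimates}

We use four standard facts.

First, let $P$ be a polynomial of degree $O(n)$. By Cauchy's estimates for its coefficients, its maximum on a fixed compact set is at most $C^n$ times its maximum on a fixed polydisc or torus. We say that a solution has \emph{factorial type} if $|P_n|\le C^nn!$ on one polydisc in $\CC^4$, and hence on every compact set.

Second, we use the two-constants theorem \cite[Chapter 4]{Ra}. Let $\Omega$ be a connected open Riemann surface, $\Delta\subset\Omega$ a disc and $\cK\subset\Omega$ a compact set. There is $0<\theta<1$ such that all bounded holomorphic functions $f$ satisfy
\begin{equation}\label{eq:two}
\sup_\cK|f|\le(\sup_\Omega|f|)^{1-\theta}(\sup_\Delta|f|)^\theta .
\end{equation}
Call a sequence $f_n$ \emph{negligible} on a set if $(\sup|f_n|/n!)^{1/n}\to0$. If $|f_n|\le C^nn!$ on $\Omega$ and $f_n$ is negligible on $\Delta$, then it is negligible on $\cK$.

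Third, we have
\begin{equation}\label{eq:conv}
\sum_{i+j=n,\ i,j\ge1}i!\,j!\le4(n-1)! .
\end{equation}

Fourth, suppose that $f=\sum_{n\ge1}f_n\lambda^n$ has $|f_n|\le CK^nn!$. Then the $n$th coefficients of $e^f$ and $\log(1+f)$ are
\begin{equation}\label{eq:exp}
f_n+O\big(K^n(n-1)!\big),
\end{equation}
with a constant depending only on $C$ (compare \cite{Be}). Indeed, iterating \eqref{eq:conv} bounds the $n$th coefficient of $f^j$ by $(4C)^jK^n(n-j+1)!$, and $(n-j+1)!\le(n-1)!/(j-1)!$ for $2\le j\le n$.

\subsection{The initial conditions}

\begin{proposition}\label{prop:param}
\begin{enumerate}
\item For arbitrary numbers $N_{g,d}$ with $0<5d\le 2g-2$, there is a unique BCOV solution with these invariants. The polynomial $P_{2g-2}$ depends only on the data of genus at most $g$.
\item There are absolute constants $K_0,C_1,C_2$ with the following property. Suppose that $K\ge K_0$ and
\begin{equation}\label{eq:input}
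\sum_{0\le 5d\le n}|N_{g,d}|\le n!\,(K/C_1)^n\qquad(2\le g\le G).
\end{equation}
Then $|N_{g,d}|\le n!\,(C_2K)^nC_2^d$ for $2\le g\le G$ and all $d$. If \eqref{eq:input} holds for all $G$, the solution has factorial type.
\end{enumerate}
\end{proposition}

\begin{proof}
We first check that \eqref{eq:HAE} is integrable. We have
\[
[\partial_1,D]=-2V_1\partial_1-V_2\partial_2-\tfrac12,\quad
[\partial_2,D]=-2\partial_1-V_1\partial_2+2V_2\partial_3,\quad
[\partial_3,D]=\partial_2 .
\]
Put $Y=(D-2V_1)E_1-V_2E_2$. Using \eqref{eq:HAE} to eliminate the derivatives $\partial_k\Psi$, we find
\[
\partial_1D\Psi=\lambda^2Y\Psi-\tfrac12\Psi,\quad
\partial_2D\Psi=-2\lambda^2(\vartheta+2)E_1\Psi,\quad
\partial_3D\Psi=\tfrac12\lambda^2(\vartheta+2)E_2\Psi,
\]
and then
\begin{align*}
\partial_2E_3\Psi=\partial_3E_2\Psi&=\tfrac12\lambda^2(\vartheta+2)(\vartheta+3)E_2\Psi,\\
\partial_1E_3\Psi=\partial_3E_1\Psi&=\tfrac12\lambda^2(\vartheta+2)(\vartheta+3)E_1\Psi,\\
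\partial_1E_2\Psi=\partial_2E_1\Psi&=\lambda^2(\vartheta+3)Y\Psi-\tfrac12(\vartheta+1)\Psi .
\end{align*}
At order $\lambda^{n-2}$, these identities use \eqref{eq:HAE} only up to that order. Hence, given the lower genera, the equations for $P_n$ have a unique solution $P_n^\circ$ which vanishes at $V=0$. It lies in $\bR_{3n/2}$.

Let $w=L^5-1=x/(1-x)$. Thus $w=0$ is the large volume point and $w=\infty$ is the conifold point. Write $n=5k+j$ with $0\le j\le4$. The general solution in $\bR_{3n/2}$ is
\[
P_n=P_n^\circ+L^j(h^-+h^+),
\]
where $h^-$ is a combination of $1,\dots,w^k$ and $h^+$ is a combination of $w^{k+1},\dots,w^{k+n}$. The gap condition says that $L^{-j}(P_n^\cf-\kappa_ny_c^{-n})=O(w^k)$ at $w=\infty$. Prescribing $N_{g,0},\dots,N_{g,k}$ fixes $F_g$ modulo $w^{k+1}$. So the two conditions decouple:
\begin{itemize}
\item $h^-$ consists of the terms of degree at most $k$ in the expansion at $w=0$ of
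\[
L^{-j}\Big(5^{g-1}y_0^{-n}\sum_{d\le k}N_{g,d}Q^d-(P_n^\circ)^\lv\Big);
\]
\item $h^+$ consists of the terms of degree greater than $k$ in the expansion at $w=\infty$ of
\[
L^{-j}\big(\kappa_ny_c^{-n}-(P_n^\circ)^\cf\big).
\]
\end{itemize}
This proves (1).

For (2), put $|\sum_ih_iw^i|_\rho=\sum_i|h_i|\rho^i$, allowing exponents in $\frac15\mathbb Z$. Choose $r<1$ so small that $L^{\pm1},y_0^{\pm1},V_k^\lv$ have finite norm $|\cdot|_r$, that $|Q|_r\le1$, and that $L^{\pm1},y_c^{-1},V_k^\cf$ have finite norm $|\cdot|_{1/r}$. Let $R\ge1$ bound the norms of the six functions $V_k^\lv,V_k^\cf$.

The monomials $L^jw^iV_1^{e_1}V_2^{e_2}V_3^{e_3}$ with $0\le j\le4$ form a basis of $\bR$. For $\rho\in\{r,1/r\}$, let $\|\cdot\|_\rho$ be the $\ell^1$-norm in which this monomial has norm $(1+\rho)^{j/5}\rho^iR^{e_1+e_2+e_3}$. These norms are submultiplicative, and $\|\partial F\|_\rho\le C(m+1)\|F\|_\rho$ for $F\in\bR_m$. Moreover $|F^\lv|_r\le C\|F\|_r$ and $|F^\cf|_{1/r}\le C\|F\|_{1/r}$.

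Let $K_\infty=Kr^{-2/5}$. We prove by induction that
\begin{equation}\label{eq:ind}
\|P_n\|_r\le n!\,K^n,\qquad\|P_n\|_{1/r}\le n!\,K_\infty^n .
\end{equation}
For $n\ge4$, equation \eqref{eq:rec} gives
\[
\|P_n^\circ\|_\rho\le C\Big(n^2\|P_{n-2}\|_\rho+\sum_{i+j=n-2}ij\,\|P_i\|_\rho\|P_j\|_\rho\Big).
\]
By \eqref{eq:conv}, the polynomial $P_n^\circ$ satisfies \eqref{eq:ind} with an extra factor $CK^{-2}$. This is also clear for $n=2$. Since $|\kappa_n|\le n!$, the descriptions of $h^\pm$ give
\begin{align*}
|h^-|_r&\le C\big((C/C_1)^n+K^{-2}\big)\,n!\,K^n,\\
|h^+|_{1/r}&\le C\big((C/K)^n+K^{-2}\big)\,n!\,K_\infty^n .
\end{align*}
The exponents in $h^-$ are at most $n/5$, and those in $h^+$ are at least $n/5$. Therefore
\[
|h^-|_{1/r}\le r^{-2n/5}|h^-|_r,\qquad|h^+|_r\le r^{2n/5}|h^+|_{1/r}.
\]
So each of $h^\pm$ is controlled in both norms, and \eqref{eq:ind} follows if $C_1$ and $K_0$ are large. It implies factorial type, and Cauchy's estimate for $F_g$ gives the bound on $N_{g,d}$.
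\end{proof}

\section{Reduction to solutions of factorial type}\label{sec:red}

Let $P_n$ and $\widetilde P_n$ be distinct solutions, and put $\delta_n=\widetilde P_n-P_n$. Let $n_0$ be the least index with $\delta_{n_0}\neq0$. By the anomaly equations,
\[
f=\delta_{n_0}
\]
is a nonzero polynomial in $L$ alone.

\begin{proposition}\label{prop:red}
If the two solutions satisfy \eqref{eq:close}, then both have factorial type.
\end{proposition}

The idea is that $\partial_3\delta_n$ contains the product of $f$ with $P_{n-n_0-2}$. On the other hand, $\delta_n$ is small in all monodromy translates of the large volume frame, so its $V$-derivatives cannot be large.

\begin{proof}
\emph{Step 1: four frames.}
By Zariski density of the monodromy, there are four analytic continuations $V^{(1)},\dots,V^{(4)}$ of $V^\lv$ whose values at a general point are affinely independent in $\CC^3$. They are meromorphic on the universal cover of the $L$-line minus the fifth roots of unity. Regularity and independence fail only over countably many points.

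We can therefore choose a circle $|L|=\rho\ne1$ on which $f$ has no zero, and such that the four frames stay regular and affinely independent when continued once along it. Choose $R$ so that their values on this closed arc lie in the polydisc $|V_k|\le R$.

Let $|F|$ be the maximum of $F\in\bR$ on $\{|L|=\rho,\ |V_k|\le R\}$. Let $|\nabla F|$ and $|\nabla^2F|$ be the sums of the norms of its first and second $V$-derivatives, and put $|F|_1=|F|+|\nabla F|$. An affine function of $V$ is determined by its values at the four frames. So Taylor's formula gives
\begin{equation}\label{eq:taylor}
|F|_1\le C\Big(|\nabla^2F|+\max_b\sup_{|L|=\rho}|F(L,V^{(b)})|\Big).
\end{equation}

\emph{Step 2: the difference is small in these frames.}
The first fact of Section~2.3 and Cauchy's estimate give $|\widetilde N_{g,d}-N_{g,d}|\le C^{n+d}|\delta_n|$ for all $d$. We use this for $d>Mn$, and \eqref{eq:close} for $d\le Mn$. On a fixed small disc near $x=0$ we obtain
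\[
|\delta_n^\lv|\le C^n\big(n!+2^{-Mn}|\delta_n|\big)\qquad(n\gg0),
\]
where the disc and $C$ do not depend on $M$.

Choose a relatively compact connected domain in the universal cover which contains a smaller disc inside this one and the four arcs, and whose closure avoids the poles of the frame. The continuation of $\delta_n^\lv$ is bounded there by $C^n|\delta_n|$. By \eqref{eq:two}, its maximum on the four arcs is at most
\[
C^n|\delta_n|^{1-\theta}(n!)^\theta+C^n2^{-\theta Mn}|\delta_n| .
\]
Take $M$ large and apply Young's inequality to the first term. The sum is then at most $2^{-n}|\delta_n|+C^nn!$. We insert this in \eqref{eq:taylor} and absorb the first term, which gives
\begin{equation}\label{eq:hess}
|\delta_n|_1\le C|\nabla^2\delta_n|+C^nn!\qquad(n\gg0).
\end{equation}

\emph{Step 3: a closed recursion.}
By Bernstein's inequality, $|\partial F|\le Cn|F|$ for polynomials of degree $O(n)$. The commutators $[\partial_k,\partial]$ are combinations of $\partial_1,\partial_2,\partial_3$ with polynomial coefficients. Hence the terms of \eqref{eq:rec} satisfy
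\begin{equation}\label{eq:ops}
|\cL_kF|_1\le Cn^2|F|_1,\qquad|\cB_k(F,G)|_1\le Cij\,|F|_1|G|_1 .
\end{equation}
For even $j\ge0$, with $P_0=\widetilde P_0=0$, define
\[
t_j=\frac{|P_j|_1+|\widetilde P_j|_1}{j!}+\frac{|\delta_{j+n_0+2}|_1}{(j+1)!},\qquad
\Sigma_j=t_{j-2}+\sum_{j_1+j_2=j-2}t_{j_1}t_{j_2}.
\]
Let $j$ be large, and put $n=j+n_0+2$ and $S_j=P_j+\widetilde P_j$. From \eqref{eq:rec} and \eqref{eq:ops},
\begin{equation}\label{eq:grad}
|\nabla P_j|+|\nabla\widetilde P_j|\le Cj!\,\Sigma_j .
\end{equation}
Subtracting the equations \eqref{eq:rec} for the two solutions gives
\begin{equation}\label{eq:diff}
\partial_k\delta_n=\cB_k(f,S_j)+\epsilon_k,\qquad
\epsilon_k=\cL_k\delta_{n-2}+\sum_{i>n_0}\cB_k(\delta_i,S_{n-2-i}).
\end{equation}
In the last sum write $i=j_1+n_0+2$ and $n-2-i=j_2$, so that $j_1+j_2=j-2$. Since $(j_1+2)!\,(j_2+1)!\le(j+1)!$, we get
\[
|\epsilon_k|_1\le C(j+1)!\,\Sigma_j .
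\]
As $f$ does not involve $V$, we also have $|\nabla\cB_k(f,S_j)|\le Cj|\nabla S_j|$. By \eqref{eq:grad} and \eqref{eq:diff}, it follows that $|\nabla^2\delta_n|\le C(j+1)!\,\Sigma_j$. Now \eqref{eq:hess} yields
\[
|\delta_n|_1\le(j+1)!\,(C\Sigma_j+C^j).
\]
Next, $\cB_3(f,S_j)=\frac12n_0j\,fS_j$, and $f$ has no zero on the circle. So \eqref{eq:diff} with $k=3$ gives
\[
|S_j|\le j!\,(C\Sigma_j+C^j).
\]
Finally, $|P_j|+|\widetilde P_j|\le|S_j|+|\delta_j|$ and $|\delta_j|\le j!\,t_{j-n_0-2}$. Altogether,
\[
t_j\le C^{j+1}+C\Big(t_{j-2}+t_{j-n_0-2}+\sum_{j_1+j_2=j-2}t_{j_1}t_{j_2}\Big).
\]
After enlarging $C$, this holds for all $j$, with $t_i=0$ for $i<0$. Thus $\sum_jt_jz^j$ is majorized by the power series solution of
\[
T=\frac C{1-Cz}+C(z^2+z^{n_0+2})T+Cz^2T^2 .
\]
This solution converges by the implicit function theorem. Hence $t_j\le C^{j+1}$, and both solutions have factorial type.
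\end{proof}

\section{Large genus asymptotics near the conifold point}\label{sec:con}

Put $\cA=2\pi i\,y_c$ and $\eta=y_c'/y_c$. For a series $\Xi=\sum_n\xi_n(u)\lambda^n$, we write
\[
\widehat\xi_n=\cA^n\xi_n/n! .
\]

Fix a real point $x_1<1$ close to $1$. For $0\le s\le1$, let $V(s,u)$ be the solution of \eqref{eq:ric} whose value at $x_1$ is $(1-s)V^\cf+sV^\lv$. These frames are defined on a common disc $\Delta$ around $x_1$, which we will shrink finitely many times. A dot denotes $\partial/\partial s$. Along each frame, $\partial$ becomes $d/du$. So if we substitute $V(s,u)$ in a solution of \eqref{eq:HAE}, we obtain
\begin{equation}\label{eq:flow}
\dot\Psi=\lambda^2\cE\Psi,\qquad\cE=\sum_k\dot V_kE_k .
\end{equation}
Here $\cE$ has order two in $d/du$ and $\lambda\partial_\lambda$, and its coefficients are holomorphic on $\Delta$. Put
\[
\sigma=\cA^2\big(-\tfrac12\dot V_1\eta^2-\dot V_2\eta+\tfrac12\dot V_3\big).
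\]

\begin{lemma}\label{lem:transport}
Let $\Xi$ and $J=\sum J_n\lambda^n$ be even series with coefficients holomorphic on $\Delta$ and smooth in $s$, such that $\dot\Xi=\lambda^2\cE\Xi+J$. Suppose that for some $b\ge0$ the sequences $n^b\widehat\xi_n|_{s=0}$ and $n^b\widehat J_n$ converge uniformly, the second to $J_\infty$. Then $n^b\widehat\xi_n$ converges on a smaller disc, uniformly in $u$ and $s$. Its limit satisfies $\dot\xi_\infty=\sigma\xi_\infty+J_\infty$.
\end{lemma}

\begin{proof}
Conjugating by powers of $\cA$, we get $\partial_s\widehat\xi_n=\cE_n\widehat\xi_{n-2}+\widehat J_n$, where
\[
\cE_n=\sigma+O(n^{-1})+O(n^{-1})\frac d{du}+O(n^{-2})\frac{d^2}{du^2}.
\]
We solve this by iteration. The $m$th term is an integral, over an $m$-simplex of values of $s$, of $\cE_n\cE_{n-2}\cdots\cE_{n-2m+2}$ applied to
\[
\widehat\xi_{n-2m}\big|_{s=0}+\int_0^s\widehat J_{n-2m}\,ds .
\]
To estimate it, shrink the disc at each of the $m\le n/2$ steps by a small constant divided by $n$. By Cauchy's estimates, $\cE_l$ then has norm at most $Cn^2/l(l-1)$ for $2\le l\le n$. The product has norm at most
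\[
C^mn^{2m}\frac{(n-2m)!}{n!}\le(e^2C)^m .
\]
So $n^b$ times the $m$th term is bounded by $(2m+1)^bC^{m+1}/m!$, uniformly in $n$. For fixed $m$, it converges to the $m$th term in the iterative solution of $\dot\xi_\infty=\sigma\xi_\infty+J_\infty$. The lemma follows by dominated convergence.
\end{proof}

\begin{proposition}\label{prop:asym}
Let $P_n$ be a solution of factorial type, and write $\Psi=\sum\psi_n\lambda^n$. If $x_1$ is close enough to $1$ and $\Delta$ is small, then on $\Delta$
\begin{equation}\label{eq:reg}
|P_n^\cf-\kappa_ny_c^{-n}|\le n!\,|2\cA|^{-n}.
\end{equation}
Moreover, along the frames $V(s,u)$,
\[
\widehat\psi_n\longrightarrow\psi_\infty(s)=\frac1{2\pi^2}\exp\int_0^s\sigma\,ds
\]
uniformly, and $\widehat{P_n^\lv}\to\psi_\infty(1)$.
\end{proposition}

\begin{proof}
The function $y_*^n(P_n^\cf-\kappa_ny_c^{-n})$ is holomorphic on a fixed closed disc around $x=1$. It is bounded by $C^nn!$ on the boundary, and hence inside. Since $\cA/y_*\to0$ as $x\to1$, this proves \eqref{eq:reg}.

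By Euler's formula for the Bernoulli numbers,
\[
\frac{(2\pi i)^n\kappa_n}{n!}=\frac{(n+1)\,\zeta(n+2)}{2\pi^2n}.
\]
So $\widehat{P_n^\cf}\to1/2\pi^2$. Applying \eqref{eq:exp} with $K=|\cA|^{-1}$, we see that $\widehat\psi_n|_{s=0}$ has the same limit. Now use Lemma~\ref{lem:transport} with $J=0$, and then \eqref{eq:exp} again at $s=1$.
\end{proof}

\section{Proof of the rigidity theorem}\label{sec:rigid}

\subsection{Proof of Theorem~\ref{thm:rigid}}

Suppose that the two solutions are distinct, and define $\delta_n$, $n_0$ and $f$ as in Section~\ref{sec:red}. By Proposition~\ref{prop:red}, both solutions have factorial type.

\emph{Step 1: the difference is small at both ends of the path of frames.}
Factorial type gives $|\widetilde N_{g,d}-N_{g,d}|\le C^{n+d}n!$ for all $d$. On a fixed small disc around $Q=0$ we therefore have
\[
|\widetilde F_g-F_g|\le2\max_{d\le Mn}|\widetilde N_{g,d}-N_{g,d}|+C^n2^{-Mn}n!
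\]
for every $M$. By \eqref{eq:close}, the sequence $\delta_n^\lv$ is negligible on that disc. By \eqref{eq:two}, it is negligible near every point of the segment $0\le x<1$.

Choose $x_1$ and $\Delta$ so that Proposition~\ref{prop:asym} applies to both solutions. Together with \eqref{eq:reg}, we obtain on $\Delta$
\begin{equation}\label{eq:ends}
|\delta_n^\cf|+|\delta_n^\lv|\le Cn!\,|2\cA|^{-n}.
\end{equation}
Consider the series
\[
\Xi=\widetilde\Psi-(1+\lambda^{n_0}f)\Psi=\big(e^{\sum\delta_n\lambda^n}-1-\lambda^{n_0}f\big)\Psi .
\]
The first factor on the right is $O(\lambda^{n_0+2})$. By \eqref{eq:exp}, its coefficients at $s=0$ and $s=1$ obey a bound like \eqref{eq:ends}. Since $\widehat\psi_n$ is bounded, we get
\begin{equation}\label{eq:xiends}
|\widehat\xi_n|\le C\sum_{i=n_0+2}^n2^{-i}\binom ni^{-1}=O(n^{-n_0-2})\qquad\text{at }s=0,1 .
\end{equation}

\emph{Step 2: the change of frame creates a larger term.}
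Since $f$ does not depend on $V$, equation \eqref{eq:flow} gives
\[
\dot\Xi=\lambda^2\cE\Xi+J,\qquad J=\lambda^2[\cE,\lambda^{n_0}f]\Psi .
\]
Up to terms of order zero, the commutator is
\[
\lambda^{n_0}\Big((n_0\dot V_2f-\dot V_1f')\frac d{du}+(\dot V_2f'+n_0\dot V_3f)\,\lambda\partial_\lambda\Big).
\]
We have $\psi_m'=m!\,\cA^{-m}(\widehat\psi_m'-m\eta\widehat\psi_m)$. So Proposition~\ref{prop:asym} shows that, on a smaller disc,
\[
n^{n_0+1}\widehat J_n\longrightarrow\cA^{n_0+2}\gamma\,\psi_\infty,\qquad
\gamma=(\dot V_1\eta+\dot V_2)f'+n_0(\dot V_3-\dot V_2\eta)f .
\]
Apply Lemma~\ref{lem:transport} with $b=n_0+1$. The initial value of the limit is zero by \eqref{eq:xiends}. Hence
\[
n^{n_0+1}\widehat\xi_n\big|_{s=1}\longrightarrow\cA^{n_0+2}\,\psi_\infty(1)\int_0^1\gamma\,ds .
\]
This limit also vanishes by \eqref{eq:xiends}, while $\psi_\infty(1)$ is nowhere zero. Therefore $\int_0^1\gamma\,ds=0$.

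\emph{Step 3: a contradiction with the monodromy.}
The functions $\eta$ and $f$ do not depend on $s$, so the integral involves only $V^\lv-V^\cf$. The terms with $V^\cf$ are evaluated by applying \eqref{eq:third} to $y_c$. Multiplying by $y_c$ and writing $V=V^\lv$, we obtain
\[
\alpha f'+n_0\beta f=0,
\]
where
\[
\alpha=V_1y_c'+V_2y_c-y_c'',\qquad\beta=V_3y_c-(V_2+A)y_c'-y_c''' .
\]
By \eqref{eq:ric}, we have $\beta=\alpha'+V_1\alpha$. Let $W$ be the Wronskian of $y_0,y_1$, and put $h=W\alpha$. Then $h'=W\beta$, so $fh^{n_0}$ is constant.

But $-h$ is the Wronskian of the three solutions $y_0,y_1,y_c$. It is nonzero by \eqref{eq:indep}. It solves the adjoint of \eqref{eq:PF}, which is \eqref{eq:PF} itself. Since $f$ is a nonzero polynomial in $L$, the function $h$ is a nonzero algebraic solution of \eqref{eq:PF}. There is no such solution. \qed

\subsection{Proof of Corollary~\ref{cor:GV}}

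A trigonometric polynomial $\varphi$ of degree at most $m$ satisfies Bernstein's inequality
\begin{equation}\label{eq:bern}
\big|[\lambda^n]\varphi\big|\le\|\varphi\|\,m^n/n! .
\end{equation}
Let $d\le Mg$. By \eqref{eq:GV}, the difference $\widetilde N_{g,d}-N_{g,d}$ is a sum over $k\mid d$ and $2\le h\le g$. The corresponding term is at most $C^{h+d}(h!)^\theta\,4^h(kh)^n/n!$ in absolute value.

By the Castelnuovo bound, a nonzero term has $h\le C(d/k)^2$. Then $(kh)^2\le Cd^2h\le Cg^3$. So the difference is at most $C^gg^{(1+\theta)g}$, with $C$ depending on $M$. As $\theta<1$, condition \eqref{eq:close} holds. \qed

\section{Growth of BPS indices}\label{sec:BPS}

For $g,d\ge1$, write
\[
N_{g,d}=z_{n,d}+[\lambda^n]\varphi_d,\qquad z_{n,d}=\beta_n\sum_{k\mid d}k^{n-1}\,\GV_{0,d/k}.
\]
Here $\beta_n\in(0,1]$ is the coefficient of $\lambda^n$ in $(2\sin\frac\lambda2)^{-2}$. The genus zero and genus one mirror theorems show that $\GV_{0,d}$ and $N_{1,d}$ grow at most exponentially. The degree zero invariants are
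\[
N_{g,0}=(-1)^g\chi(X_5)\,\frac{|B_{2g}B_{2g-2}|}{4g(2g-2)(2g-2)!}.
\]
Using $d^n\le n!\,e^d$, we get
\begin{equation}\label{eq:z}
|z_{n,d}|\le C^dn!,\qquad|N_{g,0}|\le Cn! .
\end{equation}
In the same way, \eqref{eq:bern} implies
\begin{equation}\label{eq:bern2}
\big|[\lambda^n]\varphi\big|\le n!\,\|\varphi\|\,e^{2d}(m/d^2)^n\qquad(\deg\varphi\le m).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:lower}}

Suppose that the upper limit is not positive, and fix $M$. For large $d\le Mn$ we have $\|\rho_d\|\le(d^2/m_d)^{n/2}$. By \eqref{eq:bern2},
\[
\big|[\lambda^n]\rho_d\big|\le n!\,\big(e^{2M}(m_d/d^2)^{1/2}\big)^n .
\]
For bounded $d$ we use \eqref{eq:bern}. Since $m_d/d^2\to0$, the sequence $\max_{d\le Mn}|[\lambda^n]\rho_d|$ is negligible. If $\rho_d$ is the difference of two distinct solutions, this contradicts Theorem~\ref{thm:rigid}.

Now let $\rho_d=\varphi_d$. By \eqref{eq:z} and Proposition~\ref{prop:param}(2), the solution has factorial type. Put $Z_n(Q)=\sum_dz_{n,d}Q^d$. As in Step~1 of Section~\ref{sec:rigid}, the sequence $F_g-N_{g,0}-Z_n$ is negligible near $Q=0$.

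Let $\Phi=\sum_{d\ge1}N_{0,d}Q^d$. By the genus zero mirror theorem, $\Phi$ continues analytically along $[0,Q_c)$. M\"obius inversion gives
\[
Z_n=\sum_{m\ge1}e_{n,m}\Phi(Q^m),\qquad|e_{n,m}|\le m^n .
\]
Fix $Q_c<Q_*<1$. In a small neighborhood of any compact part of $[0,Q_c)$ we have $|\Phi(Q^m)|\le CQ_*^m$ for all $m$. Hence $Z_n$ is analytic there, and $|Z_n|\le CK_*^nn!$ with $K_*=2/|\log Q_*|$. The constant $C$ depends on the compact set, but $K_*$ does not.

By \eqref{eq:two}, the sequence $F_g-N_{g,0}-Z_n$ is negligible along the whole segment. Consequently
\[
\limsup_{n\to\infty}\big(|F_g|/n!\big)^{1/n}\le\max(1,K_*)
\]
at every point $0<x_1<1$. For $x_1$ near $1$, however, Proposition~\ref{prop:asym} shows that this limit equals
\[
\frac{|y_0|}{\sqrt5\,|\cA|}=\frac{I_0}{2\pi\sqrt5\,|\varpi_c|}.
\]
The right side tends to infinity as $x_1\to1$, a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:exist}}

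We construct the solution and the trigonometric polynomials $\varphi_d$ together, by induction on the genus. For $d\le d_0$, let $\varphi_d$ be that of $X_5$.

Let $d>d_0$, and suppose that $N_{g,d}$ is already defined for all $n<5d$. Put
\[
T_d(\lambda)=\sum_{n<5d}\big(N_{g,d}-z_{n,d}-[\lambda^n]\tau_d\big)\lambda^n,\qquad
\nu=\Big\lfloor\frac{m_d}{10d}\Big\rfloor\ge\frac{m_d}{20d}.
\]
Expand $T_d(\nu^{-1}\arcsin v)$ in powers of $v$, keep the terms of degree at most $10d$, and substitute $v=\sin\nu\lambda$. This gives an even trigonometric polynomial $\omega_d$ with
\[
\deg\omega_d\le m_d,\qquad\omega_d=T_d+O(\lambda^{10d+1}).
\]
Set $\varphi_d=\tau_d+\omega_d$. For $n\ge5d$ we prescribe
\[
N_{g,d}=z_{n,d}+[\lambda^n]\varphi_d .
\]
We make the same prescription when $d\le d_0$.

The data prescribed in genus $g$ use only invariants of smaller genus. So Proposition~\ref{prop:param}(1) defines a solution. By its uniqueness statement, this solution agrees with $X_5$ when $n<5(d_0+1)$. It follows that the series attached to the solution by \eqref{eq:GV} are exactly our $\varphi_d$, and that part (1) holds.

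It remains to bound $\|\omega_d\|$. We show by induction that \eqref{eq:input} holds for a large constant $K$. The constants $C$ below do not depend on $K$.

Suppose that \eqref{eq:input} holds in genus less than $g$, and let $5d\le n=2g-2$ with $d>d_0$. By Proposition~\ref{prop:param}(2), \eqref{eq:z} and \eqref{eq:bern2}, the coefficient of $\lambda^l$ in $T_d$ is at most $l!\,(CK)^lC^d$. The Taylor coefficients of $\arcsin v$ are nonnegative and sum to $\pi/2$. Hence
\begin{equation}\label{eq:omega}
\|\omega_d\|\le\sum_{l<5d}l!\,(CK)^lC^d\Big(\frac\pi{2\nu}\Big)^l\le\Big(CK\frac{d^2}{m_d}\Big)^{5d}.
\end{equation}
The coefficient $[\lambda^n]\omega_d$ vanishes when $5d\le n\le10d$. When $n>10d$, the bounds \eqref{eq:bern2} and \eqref{eq:omega} give
\[
\big|[\lambda^n]\omega_d\big|\le n!\,(CK)^{5d}e^{2d}\Big(\frac{m_d}{d^2}\Big)^{n-5d}\le n!\,(CK)^{n/2}.
\]
The contributions of $z_{n,d}$, of $\tau_d$ and of the degrees $d\le d_0$ are at most $C^nn!$. Therefore
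\[
\sum_{0\le5d\le n}|N_{g,d}|\le n!\,(CK)^{n/2}.
\]
For large $K$ this implies \eqref{eq:input} in genus $g$, which completes the induction. Thus \eqref{eq:omega} holds for all $d>d_0$, and this is part (2). \qed

\subsection{Proof of Corollary~\ref{cor:conv}}

Apply Theorem~\ref{thm:exist} with $d_0\ge100$, $\tau_d=0$ and $m_d=d^2/10$. Then $\|\varphi_d\|\le C^d$ and $\deg\varphi_d\le(d^2+5d)/10$ for all $d$. By M\"obius inversion,
\[
\sum_{g\ge1}\GV_{g,d}\Big(2\sin\frac\lambda2\Big)^{2g-2}=\sum_{k\mid d}\frac{\mu(k)}k\,\varphi_{d/k}(k\lambda).
\]
The right side obeys the same two bounds, with a larger $C$. The bound on its degree is the Castelnuovo bound.

Up to sign, the numbers $\Omega(d,m)$ are the Fourier coefficients of $\sum_{g\ge0}\GV_{g,d}(2\sin\frac\lambda2)^{2g+2}$. So they are at most $C^d$. Finally, the $l$th derivative of $\varphi_d$ is bounded on the real line by $(2d^2)^lC^d$. This gives convergence and smoothness for $|Q|<1/C$. \qed

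\end{document}
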